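\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\def\cc{\mathbb C}
\def\Ac{\mathscr A}\def\Bc{\mathscr B}\def\Ec{\mathscr E}\def\Gc{\mathscr G}
\def\Bf{\mathfrak B}\def\CC{\mathbf C}\def\LL{\mathbf L}\def\TT{\mathbf T}
\def\cinfc{C^\infty_c}\def\cp{\rtimes}\def\eps{\varepsilon}\def\d{\partial}\def\Om{\Omega}
\def\CL{\mathrm{CL}}\def\CS{\mathrm{CS}}\def\LS{\mathrm{LS}}
\def\Tr{\mathrm{Tr}}\def\tr{\mathrm{tr}}\def\Td{\mathrm{Td}}\def\ch{\mathrm{ch}}
\def\Ind{\mathrm{Ind}}\def\ind{\mathrm{ind}}\def\Res{\mathrm{Res}}\def\End{\mathrm{End}}
\def\proof{\noindent{\it Proof:} }
\def\qed{\hfill\rule{1ex}{1ex}\medskip}

\begin{document}

\begin{center}
{\bf A FIXED POINT FORMULA\\ FOR IMPROPER ACTIONS OF LIE GROUPOIDS}
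\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let a Lie groupoid act on a submersion, with no assumption of properness or isometry. Perrot computed the excision map of the associated pseudodifferential extension on geometric cocycles which are proper and localized at units. We remove the first restriction, and replace the units by any elliptic isotropic submanifold. The answer is the Atiyah--Segal--Singer class of the fixed point set, taken in the cohomology of a classifying space. For a discrete group this determines the excision map at every conjugacy class of finite order. It also gives a cohomological formula for the Fredholm index of operators with shifts, for any action of a group satisfying the $\ell^1$-Bass conjecture.
\end{abstract}

\section{Introduction}

Let $G\rightrightarrows B$ be a Lie groupoid acting on a surjective submersion $\pi:M\to B$, and let $X=S^*_\pi M$ be the vertical cosphere bundle. Compactly supported classical pseudodifferential operators along the fibers give an extension
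$$0\to\Bc\to\Ec\stackrel{\sigma}{\to}\Ac\to0,$$
where $\Bc=\cinfc(B,\CL_c^{-1}(M))\cp G$, $\Ec=\cinfc(B,\CL_c^0(M))\cp G$ and $\Ac=\cinfc(X)\cp G$. When $G$ is a discrete group, $\Ec$ is the algebra of operators with shifts $\sum P_gU_g$. Morita equivalence gives a map $\tau_*$ from the topological cyclic cohomology of $\cinfc(B)\cp G$ to $HP^\bullet(\Bc)$. The index problem is to compose it with the excision map $E^*:HP^\bullet(\Bc)\to HP^{\bullet+1}(\Ac)$.

Perrot \cite{P1} expressed $E^*\tau_*$ by residues of zeta functions. In \cite[Theorem 5.4]{P2} he converted the residues into a Todd class for \emph{geometric cocycles} $(N,E,\Phi,c)$, under two hypotheses. The cocycle must be localized at units, so that no fixed point set is seen. The auxiliary manifold $E$ must be proper, because the proof needs invariant connections. This excludes, for instance, a cocycle of an infinite discrete group with $E$ a point.

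We drop properness and allow any \emph{elliptic} isotropic submanifold $O\subset G$ (Definition \ref{dell}). Examples are the units, submanifolds of elements of a given finite order, and closed conjugacy classes of a Lie group which meet a compact subgroup.

\medskip
\noindent{\bf Theorem \ref{tmain}} {\it Let $(N,E,\Phi,c)$ be any geometric cocycle localized at an elliptic isotropic submanifold $O$. Let $\Sigma\subset E\times_BX$ be the cosphere bundle of the fixed point set. Then
$$E^*\tau_*[N,E,\Phi,c]=[N\times_BX,\ \Sigma,\ \pi_*^{-1}\Phi,\ \Td_z\cup\pi^*c],$$
where $\Td_z$ is the equivariant Todd class of the complexified vertical tangent bundle of the fixed point set, divided by the equivariant Chern character of $\Lambda_{-1}$ of its complexified normal bundle.}
\medskip

For a discrete group acting by arbitrary diffeomorphisms on a closed manifold, we deduce a formula for the Fredholm index as a sum over the conjugacy classes of finite order (Corollary \ref{cfred}). The only hypothesis on the group is the $\ell^1$-Bass conjecture, of which a proof for all groups has recently been announced \cite{OA}.

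The closest earlier results, besides \cite{P2}, concern discrete groups. Perrot and Rodsphon \cite{PR} treat the trace at the unit, also in the Heisenberg calculus. Gorokhovsky, de Kleijn and Nest \cite{GKN} treat all group cocycles at the unit, for deformation quantizations. Fixed point formulas are known for isometric actions \cite{NSS} and for proper ones \cite{CWW}. For non-isometric actions of particular groups see \cite{SaSt,AbS}. Savin and Schrohe \cite{SaSc} reduce the indices localized at conjugacy classes to algebraic indices of complete symbols. We know of no earlier characteristic class formula away from the units for a general non-isometric action, nor one at the units for improper cocycles of a general Lie groupoid.

Two limits should be stated. Our identity holds in $HP^\bullet(\Ac)$, where index pairings take place. We do not refine it to the localized topological group in which \cite{P2} is formulated. Also, non-elliptic isotropy is treated only in Corollary \ref{cfred}.

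The proof does not use the Dirac construction of \cite{P2}. We forget the cocycle and its foliation, and show that the boundary of a renormalized trace is represented by a differential form on the nerve of a groupoid. The class of this form can be tested on closed manifolds, where the Atiyah--Singer theorem for families identifies it. Only then is it restricted to the leaves. Testing a boundary map against $K$-theory is an idea of Nistor \cite{Ni}. The reduction of local cochains to forms is in the spirit of Nest and Tsygan \cite{NT}, and non-invariant connections are handled by the method of Bott and Dupont \cite{BSS,Du}.

Section \ref{sell} fixes the geometric data. Section \ref{sfam} introduces cochains which can be pulled back and restricted to leaves, and section \ref{sdes} turns them into cyclic cochains on crossed products. The renormalized trace is built in section \ref{str}, and its boundary is reduced to a form in section \ref{sloc}. The theorem is proved in section \ref{sind} and applied to discrete groups in section \ref{sdis}.

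\section{Elliptic isotropy}\label{sell}

Manifolds are Hausdorff, second countable and of bounded dimension, which may vary with the component. Signs follow the Koszul rule and are mostly not displayed. The periodic complex is formed from cofaces and cyclic operators, by means of Tsygan's bicomplex \cite{Lo}. For an algebra $A$ it is the complex of finite cochains on the spaces $A^+\otimes A^{\otimes n}$, and we always write its differential $b+B$.

We use two facts valid for every extension \cite{CQ,Ni}. Let $\psi$ be a periodic cochain on $\Ec$ whose coboundary is $\sigma^*\varphi$. Then
\begin{equation}\label{exc}
E^*[\psi|_\Bc]=[\varphi],\qquad\langle\psi|_\Bc,\Ind\,u\rangle=\langle\varphi,u\rangle ,
\end{equation}
the second identity being for $\psi$ even and $u$ an invertible matrix over $\Ac^+$. We take $\Ind$ to be kernel minus cokernel, and let (\ref{exc}) fix the sign of the odd Chern character.

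Recall the map $\tau_*$ of \cite{P1}. A continuous cocycle of finite order on $\cinfc(B)\cp G$ is transferred by Morita equivalence to the crossed product of the smoothing operators. For large $l$ it extends by continuity to the ideal $\Bc_l$ of operators of order $\le-l$. Since $\Bc/\Bc_l$ is nilpotent, $HP^\bullet(\Bc)\cong HP^\bullet(\Bc_l)$, and one obtains a class on $\Bc$.

\begin{definition}\label{dell}
Let $O\subset G$ be a closed submanifold, contained in the isotropy and stable under conjugation. It is \emph{elliptic} if there are a compact Lie group $K$, an element $z\in K$ generating a dense subgroup, and a smooth map $O\times K\to G$, $(o,k)\mapsto o^k$, such that each $k\mapsto o^k$ is a homomorphism into the isotropy group of $r(o)$, and $o^z=o$.
\end{definition}

A \emph{geometric cocycle} localized at $O$ consists of the following data \cite[section 3]{P2}.
\begin{itemize}
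\item A surjective submersion $\nu:N\to B$, and a $\nu^*G$-equivariant submersion $\eta:E\to\nu^*O$ such that each element of $\nu^*O$ acts trivially on its own fiber. We put $\Gamma=E\cp\nu^*G$.
\item A flat connection $\Phi\rightrightarrows F$ on $\Gamma$. This is a subgroupoid of $T\Gamma\rightrightarrows TE$ made of integrable subbundles, such that $r_*$ and $s_*$ map the fibers of $\Phi$ isomorphically to those of $F$. The bundle $F$ has an invariant orientation, and the section $E\to\Gamma$ defined by $\eta$ maps leaves to leaves.
\item A cocycle $c$ of the total complex $C^\bullet_\eta(\Gamma,\Lambda^\bullet F^*)$. Its elements are smooth groupoid cochains with values in leafwise forms, twisted by the flat line bundle $L=|\Lambda^{\max}A\Gamma|\otimes|\Lambda^{\max}(TE/F)^*|$. Their supports are proper over the nerve of $\nu^*O\cp\nu^*G$.
\end{itemize}
We assume neither that $E$ is proper nor that $c$ is normalized.

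Let $O$ be elliptic. Each $k\in K$ defines a section $e\mapsto(e,\eta(e)^k)$ of $\Gamma$, still written $k$. These sections are central and map $F$ into $\Phi$. Indeed this holds for the powers of $z$, and both conditions are closed. In particular $K$ acts trivially on $L\otimes\Lambda^\bullet F^*$.

We write points of the nerve $\Gamma^{(p)}$ as tuples $(h_0,\dots,h_p)$ of arrows with a common range, modulo left translation. A $\Gamma$-bundle on $E$, pulled back by the common range, descends to $\Gamma^{(p)}$. The connection $\Phi$ foliates $\Gamma^{(p)}$. Omitting or repeating some $h_i$, or multiplying it by an element of $K$, gives maps which are local diffeomorphisms on leaves. The simplicial coboundary is denoted by $\delta$.

The submersion $Z=E\times_BM\to E$ carries commuting actions of $\Gamma$ and $K$, the latter along the fibers. Its fixed point set $Z^z=Z^K$ is a submersion over $E$. Let $m$ be the locally constant fiber dimension of $Z^z$, $T$ its vertical tangent bundle and $\mathcal N$ its normal bundle. The fixed point set of $z$ in $E\times_BX$ is the vertical cosphere bundle $\Sigma$ of $Z^z$. Its fibers have dimension $2m-1$. They are canonically oriented, up to a sign depending on $m$ which is fixed in (\ref{AS}) below. Thus $(N\times_BX,\Sigma,\pi_*^{-1}\Phi,\pi^*c)$ is a geometric cocycle for $X\cp G$, localized at the elliptic submanifold $\{(x,o):x\cdot o=x\}$.

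The bicomplex of forms on the nerve of $\Sigma\cp\Gamma$ computes the complex cohomology of the classifying space $B(\Sigma\cp\Gamma)$ \cite{BSS}. Simplicial Chern--Weil theory \cite{Du} defines
\begin{equation}\label{todd}
\Td_z=\frac1{(2\pi i)^m}\,\det\Big(\frac{\Theta^T}{e^{\Theta^T}-1}\Big)\,\det\big(1-ze^{-\Theta^{\mathcal N}}\big)^{-1}\in\prod_kH^{2k}(B(\Sigma\cp\Gamma)),
\end{equation}
where $\Theta$ denotes the curvature of a $K$-invariant simplicial connection. The standard representative of the component of degree $2k$ consists of forms of degree $\ge k$. Hence only finitely many components survive restriction to the leaves of $\pi_*^{-1}\Phi$. Their cup product with $\pi^*c$ is the cocycle $\Td_z\cup\pi^*c$.

\section{Families of cochains}\label{sfam}

A \emph{family} is a submersion $Z\to Y$ with a fiberwise action of $K$. Let $R$ be the trivial bundle $\cc$, or one of the following algebra bundles over $Y$: the compactly supported operators $\CL^k$ of order $\le k\le0$, their formal symbols $\CS^0$, or their leading symbols $\LS$. Sections are smooth, with support proper over $Y$.

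Let $\eps$ have degree $-1$ and square zero. Give $\Om(Y)[\eps]$ the differential $d-\d_\eps$. The map $f\mapsto f+\eps\,df$ is a homomorphism from $C^\infty(Y)$ to the closed elements. Using it to form the tensor product, put
$$R^\sharp=\Om(Y)[\eps]\otimes_{C^\infty(Y)}C^\infty(Y,R),\qquad D=(d-\d_\eps)\otimes1,\qquad j(a)=1\otimes a .$$
This is a DG algebra over $\Om(Y)$, and $j$ is a homomorphism into the closed elements of degree zero. The construction is a variant of Connes' device for absorbing a curvature \cite[III.3]{C}. Its advantage is that it involves no choice and commutes with base change.

A $K$-invariant horizontal distribution on $Z$ gives a connection $\nabla$ on $R$. It identifies $R^\sharp$ with $\Om(Y,R)[\eps]$, in such a way that $j(a)=a+\eps\nabla a$. Writing $x=x'+\eps x''$, one has
\begin{equation}\label{Dx}
(Dx)'=\nabla x'-x'',\qquad(Dx)''=\nabla^2x'-\nabla x'' .
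\end{equation}
The component $x'$ does not depend on $\nabla$.

An \emph{$n$-cochain of weight $w$} over $Y$ is a $K$-invariant $\Om(Y)$-multilinear map $(R^\sharp)^{n+1}\to\Om(Y)$ of degree $w$. Given $\nabla$, it has one component for each subset $S\subset\{0,\dots,n\}$, which lists the arguments entering through $x''$. This component is a $(w-|S|)$-form on $Y$ with values in multilinear forms on the fibers of $R$. We require these multilinear forms to be continuous, and to take smooth sections to smooth forms after every base change. Cochains can therefore be pulled back along smooth maps and restricted to the leaves of a foliation.

We use the usual cofaces and the twisted cyclic operator
$$(x_0,\dots,x_n)\mapsto(z^{-1}x_n,x_0,\dots,x_{n-1}),$$
whose $(n+1)$-th power is the identity on invariant cochains. The last coface is twisted accordingly.

Suppose a Lie groupoid $\Gamma\rightrightarrows E$ acts on a family $Z\to E$ and commutes with $K$. Let $\CC(\Gamma,R)$ consist of formal sums of periodic cochains over the manifolds $\Gamma^{(p)}$, with finitely many pairs $(p,n)$ in each weight. It is $\mathbb Z_2$-graded by $p+n+w$, with differential
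$$\d\psi=\delta\psi+d\circ\psi-(-1)^{|\psi|}\psi\circ(b+B+D).$$
The terms in $d$ and $D$ together raise the weight by one. The others preserve it.

On $\cc^\sharp=\Om(Y)[\eps]$ there is an even cocycle
$$H(x_0,\dots,x_n)=\frac1{n!}\,x_0'x_1''\cdots x_n'' ,$$
a special case of Lemma \ref{ljlo} below. It satisfies $H(ja_0,\dots,ja_n)=a_0\,da_1\cdots da_n/n!$. Restriction to $\Sigma$ gives a morphism of DG algebras $\LS^\sharp\to\Om(\Sigma)[\eps]$, $\beta\otimes a\mapsto\beta(a+\eps\,da)$, through which we evaluate $H$ on leading symbols. Put
$$\widehat\Om=\prod_w\bigoplus_p\Om^w\big((\Sigma\cp\Gamma)^{(p)}\big).$$
Integration along the fibers then gives an odd chain map $\widehat\Om\to\CC(\Gamma,\LS)$, $\omega\mapsto\int_\Sigma\omega H$.

\begin{lemma}[\cite{Go}, {\cite[4.1]{Lo}}]\label{lgood}
Let an algebra carry an auxiliary $K$-invariant grading by $\mathbb N$. On twisted invariant cochains of total auxiliary degree $k>0$, the differential $b+B$ has a contraction. It is a universal expression in products, cyclic permutations and the grading derivation.
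\end{lemma}

This is the Cartan homotopy formula for the grading derivation, whose Lie derivative is multiplication by $k$. Its proof uses only the Leibniz rule and the relations between cofaces and cyclic operators. These relations hold for twisted invariant cochains.

\section{Descent to the crossed product}\label{sdes}

Fix a geometric cocycle at an elliptic $O$. In this section all forms are leafwise. Let $\Bf$ be either the algebra $\Om_F$ of such forms, or $R^\sharp$ formed with $\Om_F$. Arrows of $\Gamma$ act on germs of leaves. Hence $\Bf$ is the space of sections of a $\Gamma$-bundle of graded algebras, with an equivariant differential. The arrow $z$ acts by the fiberwise action, since its section is tangent to $\Phi$.

Let $\Bf\cp\Gamma$ be the DG convolution algebra of sections of degree $\ge0$ whose support projects to a relatively compact subset of $\nu^*G$. A cut-off function on $N$ and pullback to $E$ give a homomorphism $\rho$, as in \cite[sections 3, 4]{P2}. We obtain a homomorphism, natural in $R$, into the closed elements:
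$$j\rho:\cinfc(B,R)\cp G\to R^\sharp\cp\Gamma .$$

For $p\ge-1$, let $\TT^{p,n}(\Bf)$ be the space of smooth $\Gamma$-invariant functions
$$\psi(h_0,\dots,h_p\,|\,g_0,\dots,g_n;\,x_0,\dots,x_n)\in L\otimes\Lambda^\bullet F^* .$$
Here the arrows $h_i,g_i$ have a common range, and the $x_i$ lie in the fiber of $\Bf$ at that point. We require $\psi$ to be $\Lambda^\bullet F^*$-multilinear in the $x_i$, with the regularity of section \ref{sfam} and the support condition of section \ref{sell}. We also require invariance under the simultaneous substitution $h_i\mapsto h_ik$, $k\in K$.

The $i$-th coface, for $i<n$, omits $g_{i+1}$ and multiplies $x_i$ by $x_{i+1}$. The cyclic operator is
$$(g_0,\dots,g_n;x_0,\dots,x_n)\mapsto(g_nz^{-1},g_0,\dots,g_{n-1};z^{-1}x_n,x_0,\dots,x_{n-1}).$$
By $\Gamma$-invariance its $(n+1)$-th power amounts to $h_i\mapsto h_iz$, so it is the identity. We form periodic complexes with finitely many terms in each weight, as before, with $\delta$ acting on the $h_i$. Write $\TT^{-1}$ for the part $p=-1$ and $\TT^{\ge0}$ for the rest.

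For $\psi\in\TT^{-1,n}$ and $\alpha_i\in\Bf\cp\Gamma$, set $g_{n+1}=g_0z$ and
$$I(\psi)(\alpha_0,\dots,\alpha_n)=\int_{\Gamma^{(n)}}\psi(g_0,\dots,g_n;x_0,\dots,x_n),\qquad x_i=g_i\cdot\alpha_i(g_i^{-1}g_{i+1}).$$
Only the top leafwise degree is integrated. Together with $L$ and the $n+1$ density factors of the $\alpha_i$ it gives a density on $\Gamma^{(n)}$, as in the definition of the map $\lambda$ in \cite{P2}.

\begin{lemma}\label{ldes}
$I$ is a chain map from $\TT^{-1}(\Bf)$ to the periodic complex of $\Bf\cp\Gamma$, and vanishes in weights $>\mathrm{rank}\,F$. The augmentation $\delta:\TT^{-1}\to\TT^{\ge0}$ has a homotopy inverse $f$, which is natural in $\Bf$ and does not lower weights.
\end{lemma}
\proof The integrand has compact support, because $O$ is closed and $\psi$ is properly supported. The convolution $\alpha_i\alpha_{i+1}$ corresponds to the integral of $x_ix_{i+1}$ over $g_{i+1}$. So $I$ commutes with the cofaces, by continuity of $\psi$ and Fubini's theorem. Moving $\alpha_n$ to the front is the change of variables defining the cyclic operator. Leafwise exact terms integrate to zero. On arguments of degree $\ge0$ a cochain of weight $w$ gives a form of degree $\ge w$. This proves the vanishing statement, and shows that $I(\psi)$ is a finite cochain.

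Next put
$$(\kappa\psi)(h_0,\dots,h_{p-1}|g;x)=\int_K\psi(g_0k,h_0,\dots,h_{p-1}|g;x)\,dk .$$
This preserves the invariance and support conditions, and $\delta\kappa+\kappa\delta=1$ on the augmented complex $\TT^{\ge-1}$. If $\d$ is the total differential, $\d\kappa+\kappa\d$ is the identity plus an operator lowering $p$. It is therefore invertible, and $\kappa(\d\kappa+\kappa\d)^{-1}$ contracts $\TT^{\ge-1}$. Take for $f$ the component of this contraction from $\TT^{\ge0}$ to $\TT^{-1}$. \qed

Let $\psi\in\CC(\Gamma,R)$. Restrict it to the leaves and take its cup product with $c$. The result is an element of $\TT^{\ge0}(R^\sharp)$ independent of the $g_i$. The required invariance in the $h_i$ is the $K$-invariance of $\psi$.

\begin{definition}
We set $\{\psi,c\}=(j\rho)^*If(\psi\cup c)$, a periodic cochain on $\cinfc(B,R)\cp G$. The class $[N,E,\Phi,c]$ is that of $\{H,c\}$, for $R=\cc$.
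\end{definition}

The pairing is compatible with the differentials and natural in $R$. The cocycle $\{H,c\}$ is continuous and of finite order. Fiber integration commutes with $\delta$, $\kappa$ and $I$. We orient $\pi_*^{-1}F$ so that Fubini's formula holds without sign. Then for every cocycle $\omega\in\widehat\Om$,
\begin{equation}\label{fub}
\Big\{\int_\Sigma\omega H,\ c\Big\}\quad\mbox{represents}\quad[N\times_BX,\Sigma,\pi_*^{-1}\Phi,\omega\cup\pi^*c].
\end{equation}

We now check that these classes include those of \cite{P2}, up to sign conventions.

\begin{proposition}\label{pcomp}
Let $c$ be normalized in the sense of \cite{P2}. The cyclic class attached to $c$ there is $[N,E,\Phi,\tilde c]$ for a cocycle $\tilde c$ of the same complex. On cohomology, $c\mapsto\tilde c$ commutes with $\pi^*$ and with products by closed invariant forms.
\end{proposition}
\proof An element of $\TT^{p,n}(\Om_F)$ is multiplication of $x_0\cdots x_n$ by a form. Define $\iota:C^\bullet_\eta(\Gamma,\Lambda^\bullet F^*)\to\TT^{\ge0}(\Om_F)$ by $\iota(c)=c(h)\,x_0$, with $n=0$. We claim that $\iota$ is a quasi-isomorphism.

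Fix $p\ge0$. In the variables $(g_1,\dots,g_n,g_0z)$ the operator $b$ is the homogeneous coboundary, and $b'$ is $b$ without its last term. Insert $h_0k$ as first variable and average over $K$. This contracts $b'$, and contracts $b$ onto the functions independent of $g$. So the inclusion of the cochains independent of $g$ is a quasi-isomorphism on the first-quadrant cyclic bicomplex, with $p$ and the form degree as further non-negative gradings. Passing to the limit under periodicity, it is one on the periodic complex. These cochains form the tensor product of $C^\bullet_\eta$ with the periodic complex of $\cc$, and the claim follows.

The cocycle $\lambda(c)$ of \cite{P2} on $\Gc=\Om_F\cp\Gamma$ is the image under $I$ of a cocycle of $\TT^{-1}(\Om_F)$. Choose $\tilde c$ so that $\iota(\tilde c)$ is cohomologous to the augmentation of this cocycle. Pullback and products by closed invariant forms commute with $\iota$ and with the augmentation, which gives the last assertion.

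Put $\chi=If(H\cup\tilde c)$, a cocycle on $\Om_F[\eps]\cp\Gamma$. Let $i$ be the inclusion of $\Gc$ in this algebra, and $\mathrm{pr}$ the projection of $\Gc$ on degree zero. By naturality $i^*\chi=If\iota(\tilde c)$, which is cohomologous to $\lambda(c)$. The formula
$$\alpha\mapsto t^{|\alpha|}\big(\alpha+(1-t)\,\eps\,d\alpha\big)$$
is a polynomial family of DG algebra morphisms, equal to $j\circ\mathrm{pr}$ at $t=0$ and to $i$ at $t=1$. Hence $\lambda(c)$ is cohomologous to $\mathrm{pr}^*j^*\chi$.

The class in \cite{P2} is the pullback of $\lambda(c)$ by a chain map $\chi(\rho_*,d)\circ\gamma$. After applying $\mathrm{pr}$, all terms of $\chi(\rho_*,d)$ containing $d$ vanish. What remains is $\rho_*$ composed with the canonical projection onto the $X$-complex, and $\gamma$ is a homotopy inverse of that projection. So the class is $\rho^*j^*\chi=\{H,\tilde c\}$. \qed

\section{The renormalized trace}\label{str}

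Let $Z\to Y$ be a family with a $K$-invariant horizontal distribution. Its curvature $\theta$ is a two-form with values in vertical vector fields, and $\nabla^2=[\theta,\cdot\,]$ on operators. On smoothing operators define
$$J^\nabla(x_0,\dots,x_n)=\int_{\Delta^n}\Tr\big(x_0'\,e^{-t_0\theta}x_1''\,e^{-t_1\theta}\cdots x_n''\,e^{-t_n\theta}\,U_z\big)\,dt .$$
The part of a given weight is polynomial in $\theta$. It extends to operators of sufficiently negative order. The next lemma is the standard computation for cochains of JLO type \cite{Q,Gor}.

\begin{lemma}\label{ljlo}
$J^\nabla$ is a cocycle. The only properties of the functional $P\mapsto\Tr(PU_z)$ needed for this are twisted cyclicity and compatibility with $\nabla$.
\end{lemma}
\proof We have $\nabla\theta=0$, and by (\ref{Dx})
$$\nabla x'=(Dx)'+x'',\qquad\nabla x''=[\theta,x']-(Dx)'' .$$
Apply $d$ to the $n$-th component and distribute $\nabla$ over the factors. The terms containing $D$ give $J^\nabla\circ D$. The term in which $x_0'$ has become $x_0''$ equals $J^\nabla\circ B$. To see this, cut each of the $n+1$ exponentials in two and use cyclicity. The other terms contain some $[\theta,x_i']$. Integration in $t$ turns each into the difference of two terms, in which $x'_i$ is multiplied with its left and its right neighbour. Since $(xy)'=x'y'$ and $(xy)''=x''y'\pm x'y''$, their sum is $J^\nabla\circ b$. \qed

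Now let $\Gamma$ act on the family $Z\to E$. Choose $\nabla$ on $E$, invariant under $K$ only. Over $\Gamma^{(p)}$ the vertices give connections $\nabla_0,\dots,\nabla_p$. Over $\Gamma^{(p)}\times\Delta^p$ put $\nabla_t=d_t+\sum t_i\nabla_i$, and let $J_p=\int_{\Delta^p}J^{\nabla_t}$.

The curvature of $\nabla_t$ is at most linear in the $dt_i$, and the $x''$ do not contain them. So a term of $J_p$ with $l$ curvature factors has $l\ge p$, and its weight is $n+2l-p\ge n+p$. By Stokes' formula $J=\sum_pJ_p$ is an even cocycle of $\CC(\Gamma,\CL^{-\infty})$. The same construction over $\Delta^p\times[0,1]$ shows that its class does not depend on $\nabla$.

We extend $J$ to all operators, using the following known fact (compare \cite[Proposition 5.3]{P1}).

\begin{lemma}\label{lres}
Let $A(\zeta)$ be a holomorphic family of compactly supported classical operators of order $\mu-\zeta$, with $\mu\in\mathbb Z$. Then $\Tr(A(\zeta)U_z)$ extends meromorphically, with at most a simple pole at $0$. The residue depends only on $A(0)$ and is written $\Res\,A(0)$. It is the integral, over the fiber of $\Sigma$, of a linear differential expression in finitely many homogeneous components of the symbol. Everything depends smoothly on parameters.
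\end{lemma}
\proof Away from the fixed point set the kernel is smooth on the graph of $z$, and the contribution is entire. Near it, take coordinates $(x,y)$ in which $z$ fixes $x$ and acts on $y$ by a matrix $z_0$ with $1-z_0$ invertible. The trace is a constant multiple of
$$\int a_\zeta(x,y,\xi,\xi')\,e^{i\langle(1-z_0)y,\xi'\rangle}\,dy\,d\xi'\,d\xi\,dx .$$
The region $|\xi'|\ge|\xi|$ gives an entire function, by integration by parts in $y$. On the rest, apply stationary phase in $(y,\xi'/|\xi|)$ with parameter $|\xi|$. The result is a classical symbol in $\xi$ of order $\mu-\zeta$. Its homogeneous components are combinations of derivatives at $y=\xi'=0$ of those of $a_\zeta$. Integration in $\xi$ gives the assertion. \qed

Choose over $E$ a $K$-invariant holomorphic family $Q(\zeta)$ of properly supported classical operators of order $-\zeta$, with $Q(0)=1$. It is obtained by patching local quantizations of $(1+|\xi|^2)^{-\zeta/2}$ and averaging. Let $\Tr^Q(P)$ be the finite part of $\Tr(PQ(\zeta)U_z)$ at $0$, and let $\dot Q$ be the derivative of $Q$ at $0$. If $Q_1$ is a second choice, then
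\begin{equation}\label{def}
\begin{aligned}
\Tr^Q(P_1P_2)-\Tr^Q\big(z^{-1}(P_2)P_1\big)&=\Res\big(P_1[P_2,\dot Q]\big),\\
d\,\Tr^Q(P)-\Tr^Q(\nabla P)&=\Res\big(P\,\nabla\dot Q\big),\\
\Tr^Q(P)-\Tr^{Q_1}(P)&=\Res\big(P(\dot Q-\dot Q_1)\big).
\end{aligned}
\end{equation}
Indeed each left side is the finite part of $\Tr(A(\zeta)U_z)$ for a family with $A(0)=0$, and Lemma \ref{lres} applies to $A(\zeta)/\zeta$.

Let $J^Q\in\CC(\Gamma,\CL^0)$ be obtained from $J$ by replacing the trace by $\Tr^Q$, where $Q$ is pulled back by the vertex $0$. In the proof that $J$ is a cocycle, the first two lines of (\ref{def}) measure the failure of Lemma \ref{ljlo}. The third accounts for the face omitting the vertex $0$. Hence every component of $\d J^Q$ is the fiber integral over $\Sigma$ of a multidifferential expression in the symbols of the $x_i'$ and $x_i''$.

\section{Local cochains}\label{sloc}

Define a complex $\LL$ in the same way as $\CC(\Gamma,\CS^0)$, with two changes. A cochain over $\Gamma^{(p)}$ takes its values in the forms on $(\Sigma\cp\Gamma)^{(p)}$. Its components are multidifferential operators along the fibers, of bounded order, in finitely many homogeneous components of the symbols, evaluated on $\Sigma$. The weight is still the degree of the multilinear map.

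In a local product chart one sees that $\d$ preserves this class of cochains. We have chain maps
$$\widehat\Om\stackrel{\cdot H}{\longrightarrow}\LL\stackrel{\int_\Sigma}{\longrightarrow}\CC(\Gamma,\CL^0).$$
By section \ref{str}, $\d J^Q$ lies in the image of the second one: lift the integrands to forms on $\Sigma$ and average over $K$.

\begin{lemma}\label{lker}
The kernel of $\int_\Sigma$ is acyclic.
\end{lemma}
\proof We may treat each value of $m$ separately. Filter $\LL$ by the weight minus the vertical form degree along $\Sigma$. This decreasing filtration is intrinsic and complete. On the graded pieces the differential is $d_v+\delta+b+B$, where $d_v$ is the vertical de Rham differential applied to the value of the cochain. The vertical degree is bounded, and only $d_v$ changes it. It therefore suffices to prove that the kernel is exact for $d_v$, for fixed $p$ and $n$. Taking $K$-invariants is exact, so we may ignore $K$.

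This is the algebraic Poincar\'e lemma. The normal derivatives along $\Sigma$ of the homogeneous components of a symbol are sections of vector bundles on $\Sigma$. Finitely many of them can be prescribed arbitrarily with compact support. So we are dealing with multidifferential operators in $n+1\ge1$ such sections, with values in vertical forms.

Filter these operators by total order. On principal symbols, which are polynomials in covectors $\xi_0,\dots,\xi_n$, the map $d_v$ is exterior multiplication by $\xi_0+\dots+\xi_n$. This is a Koszul complex of vector bundles, exact below the top degree, and its top cokernel is obtained by eliminating $\xi_0$. By induction on the order, $d_v$ is exact below the top degree. In top degree, every operator is equivalent modulo the image of $d_v$ to one which does not differentiate its first argument. Such an operator vanishes if all its fiber integrals do. \qed

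\begin{lemma}\label{lform}
The map $\omega\mapsto\omega H$ is a quasi-isomorphism from $\widehat\Om$ to $\LL$.
\end{lemma}
\proof Both complexes are products over the weight, so it suffices to compare the pieces of a given weight $w$. There the differential of $\LL$ is $\delta+b+B$, and the map sends $\omega$ to the $0$-cochain $x\mapsto\omega\,\sigma(x')|_\Sigma$. We use three increasing exhaustive filtrations starting in degree zero. Each is defined on the degree zero part of the preceding one.

First filter by the number of arguments entering through $x''$. A change of connection adds to $x''$ a term depending only on $x'$. So the filtration is intrinsic, and the graded pieces are cochains on the algebra $\CS^0\otimes\cc[\eps]$, graded by the power of $\eps$.

Next filter by symbol order: the $k$-th step consists of the cochains vanishing when the orders of the arguments have sum $<-k$. The graded pieces are cochains on the algebra of homogeneous functions, graded by minus the degree of homogeneity.

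We are left with multidifferential operators on leading symbols. Filter them by total order. The graded pieces are cochains on the symmetric algebra of the vertical cotangent space of the cosphere bundle, at the points of $\Sigma$.

In all three cases the graded algebra is canonical, so that $\Gamma$ and $K$ act by graded isomorphisms. The contraction of Lemma \ref{lgood} therefore commutes with $\delta$. It also preserves the class of cochains considered. All graded pieces of positive degree are thus acyclic. What remains is the tensor product of $\big(\bigoplus_p\Om^w((\Sigma\cp\Gamma)^{(p)}),\delta\big)$ with the periodic complex of $\cc$. Our map is the standard homotopy equivalence onto it. \qed

\begin{proposition}\label{ptau}
There are an even cochain $\tau\in\CC(\Gamma,\CL^0)$ and an even cocycle $\omega\in\widehat\Om$ such that
$$\d\tau=\int_\Sigma\omega H .$$
In each weight, $\tau$ coincides with $J$ on operators of sufficiently negative order.
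\end{proposition}
\proof Write $\d J^Q=\int_\Sigma\ell$ with $\ell$ even. Then $\d\ell$ is a cocycle in the kernel of $\int_\Sigma$. By Lemma \ref{lker} we can correct $\ell$ by an element of the kernel so that $\d\ell=0$. By Lemma \ref{lform}, $\ell=\omega H+\d\beta$. Take $\tau=J^Q\pm\int_\Sigma\beta$, with the sign which cancels $\int_\Sigma\d\beta$. In a given weight, $\int_\Sigma\beta$ involves only finitely many homogeneous components of the symbols. This proves the last assertion. \qed

\section{The index theorem}\label{sind}

We state the classical theorem that we need. Let $Y$ be a closed oriented manifold of even dimension, and $V\to Y$ a real vector bundle with a fiberwise linear action of $K$. Regard $V$ as a family, with fixed cosphere bundle $\Sigma_V$. Let $W$ be a finite-dimensional representation of $K$. Let $u=1+v$ be invertible, where $v$ is a $K$-invariant compactly supported leading symbol with values in $\End\,W$. Then
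\begin{equation}\label{AS}
\int_Y\ch_z(\Ind\,u)=\int_{\Sigma_V}\Td_z\wedge\ch_z(u).
\end{equation}
Here $\ch_z=\tr(ze^{-\Theta})$, and $\ch_z(u)$ is the corresponding odd character on $\Sigma_V$. It is the value of $H$ on the twisted cyclic Chern character of $u$.

Formula (\ref{AS}) is the equivariant index theorem for families combined with the fixed point formula \cite{ASe,AS}, applied to the sphere bundle which compactifies $V$. The factor $(2\pi i)^{-m}$ in (\ref{todd}) compensates for the unnormalized Chern characters. The usual sign, which depends only on $m$, is absorbed in the orientation of $\Sigma$.

\begin{proposition}\label{ptodd}
In each total degree, the cocycle $\omega$ of Proposition \ref{ptau} represents $\Td_z$.
\end{proposition}
\proof Each homogeneous component of $\omega$ is a finite sum, and is a cocycle of even degree. By Thom's theorem, the rational homology of $B(\Sigma\cp\Gamma)$ is spanned by images of closed oriented manifolds. Every map from a manifold to the classifying space of a Lie groupoid is homotopic to the classifying map of a smooth cocycle on an open cover \cite[Theorem 4.1.2]{MW}. So let $Y$ be closed, oriented and of even dimension. Let $Y_{\mathcal U}$ be the \v Cech groupoid of a finite cover, and $Y_{\mathcal U}\to\Sigma\cp\Gamma$ a smooth morphism. It suffices to show that $\omega$ and $\Td_z$ have the same pullback in $H^\bullet(Y)$.

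The composite morphism to $\Gamma$ glues the pullbacks of $Z$ into a family $Z_Y\to Y$. The lift to $\Sigma\cp\Gamma$ is a section $\varsigma$ of its fixed cosphere bundle. Let $V$ be the vertical tangent bundle of $Z_Y$ along the underlying section $Y\to Z_Y^z$. An invariant tubular neighbourhood identifies $V$ with an open subfamily of $Z_Y$, and $\varsigma$ takes its values in $\Sigma_V$. Let $\omega_V\in H^{\rm ev}(\Sigma_V)$ be the pullback of $\omega$. We shall prove that $\omega_V=\Td_z$. Applying $\varsigma^*$ will then finish the proof.

Pull $\tau$ back to $Y_{\mathcal U}$ and restrict it to operators supported in $V$. Evaluate it on elements $j(a)$, with $a$ a section over all of $Y$, and integrate the resulting \v Cech--de Rham cochain over $Y$. This gives a finite, twisted, $K$-invariant periodic cochain.

Let $\Ec_W$ be the algebra of $K$-invariant sections of $\CL^0(V)\otimes\End\,W$. Compose our cochain with the generalized trace
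$$(a_0\otimes w_0,\dots,a_n\otimes w_n)\mapsto\tr(w_0\cdots w_nz)\,(a_0,\dots,a_n).$$
On invariant elements this intertwines the ordinary and the twisted cyclic operators. We obtain an ordinary periodic cochain $\tau_W$ on $\Ec_W$. By Proposition \ref{ptau} its coboundary comes from the leading symbols, and (\ref{exc}) gives
$$\langle\tau_W,\Ind\,u\rangle=\int_{\Sigma_V}\omega_V\wedge\ch_z(u)$$
for every $u$ as in (\ref{AS}).

A full parametrix represents $\Ind\,u$ by a pair of idempotents whose entries are smoothing modulo scalars. On these $\tau$ equals $J$. The class of $J$ is independent of the connections, so we may use one connection defined on the whole sphere bundle. The pairing of $J^\nabla$ with an idempotent $e$ is the Chern--Weil form $\Tr\big(U_z\,e\exp(-(e\nabla e)^2)\big)$, up to an exact form \cite{Gor}. The left side is therefore $\int_Y\ch_z(\Ind\,u)$. Comparing with (\ref{AS}),
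$$\int_{\Sigma_V}(\omega_V-\Td_z)\wedge\ch_z(u)=0\qquad\mbox{for all }u .$$

The elements $u$ generate the compactly supported group $K^1_K(S^*V)$. By Segal's localization theorem \cite{Se}, restriction to $\Sigma_V$ is an isomorphism after inverting the characters which do not vanish at $z$. Hence the classes $\ch_z(u)$ span $H_c^{\rm odd}(\Sigma_V)$. As $\Sigma_V$ is oriented and of odd dimension, Poincar\'e duality gives $\omega_V=\Td_z$. \qed

\begin{theorem}\label{tmain}
Let a Lie groupoid $G\rightrightarrows B$ act on a surjective submersion $\pi:M\to B$, and let $O\subset G$ be an elliptic isotropic submanifold. For every geometric cocycle $(N,E,\Phi,c)$ localized at $O$,
$$E^*\tau_*[N,E,\Phi,c]=[N\times_BX,\ \Sigma,\ \pi_*^{-1}\Phi,\ \Td_z\cup\pi^*c]\quad\mbox{in }HP^\bullet(\Ac).$$
For even classes, the pairing of $\tau_*[N,E,\Phi,c]$ with the index of an invertible symbol $u$ equals the pairing of the right side with $u$.
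\end{theorem}
\proof Apply Proposition \ref{ptau} to $\Gamma$ acting on $Z=E\times_BM$. The cochain $\{\tau,c\}$ on $\Ec$ has coboundary $\sigma^*\{\int_\Sigma\omega H,c\}$. Only finitely many homogeneous components of $\omega$ and of $\Td_z$ survive on the leaves, and they are cohomologous by Proposition \ref{ptodd}. By (\ref{exc}) and (\ref{fub}), $E^*$ sends the class of $\{\tau,c\}|_\Bc$ to the right side of the theorem.

It remains to identify this class on $\Bc$. By Lemma \ref{ldes} only the weights $\le\mathrm{rank}\,F$ contribute. So $\{\tau,c\}=\{J,c\}$ on $\Bc_l$ for large $l$, and this cocycle is continuous of finite order on kernels.

Consider the $G$-submersion $M\sqcup B\to B$, with the trivial connection on the second summand. Its bundle of smoothing operators has two invariant corners, $\CL_c^{-\infty}(M)$ and $\cc$. The crossed product is the linking algebra of the Morita equivalence between $\pi^*G$ and $G$. The cocycle $J$ of $M\sqcup B$ restricts to $J$ on the first corner and to $H$ on the second. By naturality, $\{J,c\}$ and $\{H,c\}$ are thus restrictions of one cocycle of finite order on the linking algebra.

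Morita invariance \cite[section 3]{P1} now shows that $\{J,c\}$ is the transfer of $\{H,c\}$, up to the coboundary of a continuous cochain of finite order. This relation extends by continuity to $\Bc_l$ for large $l$. Hence $\{\tau,c\}|_\Bc$ represents $\tau_*[N,E,\Phi,c]$. The last assertion is (\ref{exc}). \qed

Suppose that $O=B$ and that $E$ is proper. Then $\mathcal N=0$, and $T$ has a $\Gamma$-invariant connection along the leaves. Extend it to a full connection. The connections at different vertices agree along the leaves, so the simplicial Todd form restricts to the ordinary invariant Todd form. By Proposition \ref{pcomp} we recover the formula of \cite[Theorem 5.4]{P2} for $E^*\tau_*$, and the index formula deduced from it there. The powers of $2\pi i$ are distributed differently, by a rescaling of forms.

\section{Operators with shifts}\label{sdis}

Let a countable discrete group $G$ act by diffeomorphisms on a closed manifold $M$. Let $g$ have finite order, with centralizer $G_g$ and conjugacy class $O$. Take $N$ a point, $E=O$ and $F=0$. Then $\Gamma=O\cp G$ is equivalent to $G_g$, and $\Sigma\cp\Gamma$ to $S^*M^g\cp G_g$. Write $\Td_g$ for the class (\ref{todd}), which lies in the cohomology of $EG_g\times_{G_g}S^*M^g$.

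The map $I$ identifies $\TT^{-1}(\cc)$ with the complex of all periodic cochains on $\cc G$ supported on tuples whose product lies in $O$. By the proof of Proposition \ref{pcomp}, every class of this complex comes from some $c\in H^\bullet(G_g)$, in agreement with \cite{Bu}. So Theorem \ref{tmain} computes $E^*\tau_*$ on \emph{all} classes localized at $O$: the image of $c$ is the cyclic class of $\Td_g\cup\pi^*c$.

For $c=1$ the cocycle on $\cc G$ is the trace $\tr_O$ which sums the coefficients over $O$. We write $\langle\Td_g,u\rangle$ for the pairing of the resulting class with an invertible symbol $u$. It is a finite sum of integrals over the translates of $S^*M^g$. The integrands involve only characteristic forms, the coefficients of $u$ and $u^{-1}$, and their first derivatives.

A group satisfies the \emph{$\ell^1$-Bass conjecture} if $\tr_O$ vanishes on $K_0(\ell^1G)$ for every conjugacy class $O$ of elements of infinite order. We need only this part of the usual statement.

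\begin{corollary}\label{cfred}
Let $P=\sum_hP_hU_h$ be a finite sum, with matrices $P_h$ of classical operators of order zero. Assume that its symbol $u$ is invertible over the algebraic crossed product $C^\infty(S^*M)\cp G$. If $G$ satisfies the $\ell^1$-Bass conjecture, the Fredholm index of $P$ on $L^2(M)$ is
$$\ind\,P=\sum_{[g]}\ \langle\Td_g,u\rangle ,$$
where $[g]$ runs over the conjugacy classes of finite order. Only finitely many terms are non-zero.
\end{corollary}
\proof Take $l>\dim M$. A finite Neumann series gives a parametrix $P'$ over $\Ec$ with remainders in $\Bc_l$. Then $\ind\,P=\Tr(1-P'P)-\Tr(1-PP')$. Split each trace according to conjugacy classes, as in \cite{SaSc}:
$$\ind\,P=\sum_O\langle\tau_*[\tr_O],\Ind\,u\rangle,\qquad(\tau_*\tr_O)\Big(\sum_hA_hU_h\Big)=\sum_{h\in O}\Tr(A_hU_h).$$
The sum is finite. The terms of finite order are given by Theorem \ref{tmain}.

Let $\mathcal L^1$ be the algebra of trace class operators on $L^2(M)$. The formula $\sum A_hU_h\mapsto\sum A_hU_h\otimes h$ defines a homomorphism $\Bc_l\to\mathcal L^1\hat\otimes\,\ell^1G$. Under it, $\tau_*\tr_O$ is the pullback of the continuous trace $\Tr\otimes\tr_O$. The target is the closure of an increasing union of matrix algebras over $\ell^1G$. By continuity of $K$-theory its group $K_0$ is $K_0(\ell^1G)$, and the trace becomes $\tr_O$. The terms of infinite order therefore vanish. \qed

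Berrick, Chatterji and Mislin \cite{BCM} proved the $\ell^1$-Bass conjecture for all countable groups satisfying the Bost conjecture, in particular for amenable groups. The preprint \cite{OA} states that, for every discrete group, the Hattori--Stallings trace of any idempotent matrix over $\ell^1G$ is supported on finitely many conjugacy classes of finite order. We have not checked its proof, and nothing above depends on it. Granted that result, Corollary \ref{cfred} holds for every action of every countable group on a closed manifold. For a torsion-free group, the Fredholm index is then the single term $\langle\Td_1,u\rangle$, which is the index localized at the unit computed in \cite{PR}.

\begin{thebibliography}{99}
\bibitem{AbS} H. Abbas, A. Savin, Index of elliptic operators associated with discrete groups and fixed points, Math. Notes (2024).
\bibitem{ASe} M. Atiyah, G. Segal, The index of elliptic operators II, Ann. of Math. 87 (1968).
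\bibitem{AS} M. Atiyah, I. Singer, The index of elliptic operators III, IV, Ann. of Math. 87 (1968), 93 (1971).
\bibitem{BCM} A. Berrick, I. Chatterji, G. Mislin, From acyclic groups to the Bass conjecture for amenable groups, Math. Ann. 329 (2004).
\bibitem{BSS} R. Bott, H. Shulman, J. Stasheff, On the de Rham theory of certain classifying spaces, Adv. Math. 20 (1976).
\bibitem{Bu} D. Burghelea, The cyclic homology of the group rings, Comment. Math. Helv. 60 (1985).
\bibitem{CWW} P. Carrillo Rouse, B.-L. Wang, H. Wang, Topological $K$-theory for discrete groups and index theory, arXiv:2012.12359.
\bibitem{C} A. Connes, Noncommutative geometry, Academic Press, 1994.
\bibitem{CQ} J. Cuntz, D. Quillen, Excision in bivariant periodic cyclic cohomology, Invent. Math. 127 (1997).
\bibitem{Du} J. Dupont, Simplicial de Rham cohomology and characteristic classes of flat bundles, Topology 15 (1976).
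\bibitem{Go} T. Goodwillie, Cyclic homology, derivations, and the free loopspace, Topology 24 (1985).
\bibitem{Gor} A. Gorokhovsky, Characters of cycles, equivariant characteristic classes and Fredholm modules, Comm. Math. Phys. 208 (1999).
\bibitem{GKN} A. Gorokhovsky, N. de Kleijn, R. Nest, Equivariant algebraic index theorem, arXiv:1701.04041.
\bibitem{Lo} J.-L. Loday, Cyclic homology, Springer, 1992.
\bibitem{MW} I. Madsen, M. Weiss, The stable moduli space of Riemann surfaces: Mumford's conjecture, Ann. of Math. 165 (2007); numbering as in arXiv:math/0212321.
\bibitem{NSS} V. Nazaikinskii, A. Savin, B. Sternin, Elliptic theory and noncommutative geometry, Birkh\"auser, 2008.
\bibitem{NT} R. Nest, B. Tsygan, Algebraic index theorem, Comm. Math. Phys. 172 (1995).
\bibitem{Ni} V. Nistor, Higher index theorems and the boundary map in cyclic cohomology, Doc. Math. 2 (1997).
\bibitem{OA} OpenAI, The $\ell^1$-Bass conjecture for discrete groups, preprint, October 2026, github.com/openai/math.
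\bibitem{P1} D. Perrot, Local index theory for certain Fourier integral operators on Lie groupoids, arXiv:1401.0225.
\bibitem{P2} D. Perrot, Index theory for improper actions: localization at units, arXiv:1612.04090.
\bibitem{PR} D. Perrot, R. Rodsphon, An equivariant index theorem for hypoelliptic operators, arXiv:1412.5042.
\bibitem{Q} D. Quillen, Algebra cochains and cyclic cohomology, Publ. Math. IH\'ES 68 (1988).
\bibitem{SaSc} A. Savin, E. Schrohe, Analytic and algebraic indices of elliptic operators associated with discrete groups of quantized canonical transformations, arXiv:1812.11550.
\bibitem{SaSt} A. Savin, B. Sternin, Elliptic theory for operators associated with diffeomorphisms of smooth manifolds, arXiv:1207.3017.
\bibitem{Se} G. Segal, Equivariant $K$-theory, Publ. Math. IH\'ES 34 (1968).
\end{thebibliography}

\end{document}
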